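\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}

\begin{document}

\title[The Threshold Theorem for Prion Dynamics]
{An Elementary Proof of the Threshold Theorem for a Model of Prion Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Engler, Pr\"uss and Webb showed that a size-structured model of prion
proliferation generates a global semiflow on
$\R_+\times L_1^+((x_0,\infty);xdx)$, and that a threshold condition decides
whether the disease-free or the disease equilibrium is globally asymptotically
stable. We give a short self-contained proof which uses no operator theory.
The polymer density is given by an explicit nonnegative formula, and its norm
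is determined by three ordinary differential equations. Scheff\'e's lemma then
reduces continuity of the semiflow, attractivity and stability to taking
pointwise limits in this formula.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper is concerned with the prion model of Greer, Pujo-Menjouet and Webb
\cite{GPW06}, in the form analyzed by Engler, Pr\"uss and Webb \cite{EPW06}.
The unknowns are the number $V(t)$ of monomers and the density $u(t,x)$ of
polymers of length $x>x_0$. Monomers are produced at rate $\lambda$, are
degraded at rate $\gamma$, and attach to polymers at rate $\tau$. A polymer of
length $x$ is degraded at rate $\mu$, and it breaks at rate $\beta x$ at a
uniformly distributed point. Fragments shorter than $x_0$ dissolve into
monomers. This leads to the system
\begin{equation}\label{pde}
\begin{aligned}
&\dot V=\lambda-\gamma V-(\tau V-\beta x_0^2)\int_{x_0}^\infty u(t,y)dy,\\
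&\partial_tu+\tau V\partial_xu+(\mu+\beta x)u=2\beta\int_x^\infty u(t,y)dy,\\
&u(t,x_0)=0,\qquad V(0)=V_0,\qquad u(0,\cdot)=u_0,
\end{aligned}
\end{equation}
in which all six parameters are positive. Let $X=L_1((x_0,\infty);xdx)$, with
norm $\|\cdot\|$ and positive cone $X_+$. The phase space is
$Z_+=\R_+\times X_+$, with $\|(V,u)\|=|V|+\|u\|$.

Put $m=\mu+\beta x_0$ and
$$U=\int_{x_0}^\infty u\,dx,\qquad Q=\int_{x_0}^\infty(x-x_0)u\,dx.$$
We call $M=(U,V,Q)$ the moments of $(V,u)$. As we shall see, they obey the
closed system
\begin{equation}\label{ode}
\begin{aligned}
\dot U&=\beta Q-mU,\\
\dot V&=\lambda-\gamma V-(\tau V-\beta x_0^2)U,\\
\dot Q&=\tau VU-mQ.
\end{aligned}
\end{equation}
Its equilibria are $\bar M=(0,\lambda/\gamma,0)$ and $M_*=(U_*,V_*,Q_*)$, where
$$U_*=\frac{\lambda\beta\tau-\gamma m^2}{\mu\tau(\mu+2\beta x_0)},\qquad
V_*=\frac{m^2}{\beta\tau},\qquad Q_*=\frac m\beta U_*.$$
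The dynamics of \eqref{ode} was determined by Pr\"uss, Pujo-Menjouet, Webb and
Zacher \cite{PPWZ06}. We need the following form of their result, and we
include a proof.

\begin{theorem}\label{thm-ode}
System \eqref{ode} generates a global semiflow on $\R_+^3$, and $V(t)>0$ for
$t>0$. If $\lambda\beta\tau/\gamma\le m^2$, then $\bar M$ is globally
asymptotically stable, and exponentially so if the inequality is strict. If
$\lambda\beta\tau/\gamma>m^2$, then $M_*$ is stable and attracts every
solution with $U(0),Q(0)>0$.
\end{theorem}

Our aim is a simple proof of the main result of \cite{EPW06}, which is
Theorem~1.2 there. Solutions are defined in Section~3.1.

\begin{theorem}\label{main}
Let $\lambda,\tau,\beta,\gamma,\mu,x_0>0$. Problem \eqref{pde} has a unique
global solution $z=(V,u)$ for every initial value in $Z_+$, and these solutions
form a continuous semiflow on $Z_+$.

{\rm (i)} If $\lambda\beta\tau/\gamma\le(\mu+\beta x_0)^2$, then
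$\bar z=(\lambda/\gamma,0)$ is globally asymptotically stable in $Z_+$. If the
inequality is strict, there are $C,\delta>0$, depending only on the
parameters, such that
$\|z(t)-\bar z\|\le Ce^{-\delta t}\|z(0)-\bar z\|$ for all $t\ge0$.

{\rm (ii)} If $\lambda\beta\tau/\gamma>(\mu+\beta x_0)^2$, then
$Z_+\setminus(\R_+\times\{0\})$ contains exactly one equilibrium
$z_*=(V_*,u_*)$, and $z_*$ is globally asymptotically stable in this set. Here
$V_*=(\mu+\beta x_0)^2/\beta\tau$ and
$$u_*(x)=\frac{2\beta}{\mu\tau}\,
\frac{\lambda\beta\tau-\gamma(\mu+\beta x_0)^2}{(\mu+\beta x_0)(\mu+2\beta x_0)}
\,\Phi\Big(\frac{\beta(x-x_0)}{\mu+\beta x_0}\Big),$$
with $\Phi(\rho)=(\rho+\rho^2/2)e^{-(\rho+\rho^2/2)}$.
\end{theorem}

The proof in \cite{EPW06} quotes the result of \cite{PPWZ06} and then studies
the linear equation for $u$. It constructs the semigroup of the limiting
autonomous problem, proves compactness of the resolvent, excludes nonzero
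imaginary eigenvalues, and applies the Arendt--Batty--Lyubich--Ph\'ong theorem.
It then constructs the nonautonomous evolution operator and compares the two by
means of bounds on $\partial_xu$. Later papers treat other coefficients. We
mention \cite{SW06,LW07} on well-posedness, \cite{BG20,CGY21} on the spectral
gap of the linear autonomous equation, and \cite{Gab15}, where a spectral gap
is used for a prion model with polymerization rate proportional to length.

We start instead from an observation made at the end of the introduction of
\cite{EPW06}: the second primitive $v$ of $u$ solves a transport equation
without integral term. It is used there for an informal description of the
long-time behavior, but it plays no part in the proof. The difficulty is that
the theorem concerns the norm of $u=\partial_x^2v$, which is not controlled by
convergence of $v$. Our point is that no estimate is needed to recover these
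two derivatives. When $v$ is differentiated, \eqref{ode} removes all
derivatives of the boundary data and leaves a sum of nonnegative terms. The
norm of this sum is known in advance, namely
\begin{equation}\label{norm}
\|u(t)\|=Q(t)+x_0U(t).
\end{equation}
We can therefore use Scheff\'e's lemma \cite{Sch47}: for $f_n,f\in X_+$,
\begin{equation}\label{scheffe}
f_n\to f\ \text{ a.e.}\quad\text{and}\quad\|f_n\|\to\|f\|
\qquad\Longrightarrow\qquad\|f_n-f\|\to0.
\end{equation}
(Indeed, $\|f_n-f\|=\|f_n\|-\|f\|+2\|(f-f_n)_+\|$, and $(f-f_n)_+\le f$, so
dominated convergence applies.) This replaces all the steps listed above. It
applies to arbitrary data in $Z_+$ directly, and it requires no rate of
convergence for $V(t)$. Unlike the semigroup method, it depends on the
particular coefficients in \eqref{pde}.

Theorem~\ref{thm-ode} is proved in Section~2. In Section~3 we reduce
\eqref{pde} to \eqref{ode} and the transport equation. Section~4 contains the
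formula for $u$ and the construction of the semiflow, and in Section~5 we let
$t\to\infty$ in that formula.

\section{The Moment System}

\subsection{Global Existence}

On each face of $\R_+^3$ the derivative of the vanishing coordinate is
nonnegative, so $\R_+^3$ is positively invariant for \eqref{ode}. Since
$$\frac d{dt}(V+Q+x_0U)=\lambda-\gamma V-\mu(Q+x_0U),$$
solutions are bounded, hence global. From
$\dot V\ge\lambda-(\gamma+\tau U)V$ we get $V(t)>0$ for $t>0$. Since
$\dot U\ge-mU$ and $\dot Q\ge-mQ$, the functions $U$ and $Q$ stay positive if
they are positive initially.

In the rest of this section we use $N=\tau U$, $Y=\beta\tau V$ and
$R=\beta\tau Q$. With $b=\beta x_0<m$ and $\bar Y=\lambda\beta\tau/\gamma$ the
system reads
$$\dot N=R-mN,\qquad \dot Y=-\gamma(Y-\bar Y)-N(Y-b^2),\qquad \dot R=YN-mR.$$

\subsection{Below the Threshold}

Let $\bar Y<m^2$. Put $\theta=\max\{\bar Y^{1/2},b\}<m$ and $W=R+\theta N$.
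For almost all $t$,
\begin{align*}
\dot W&=-(m-\theta)W+N(Y-\theta^2),\\
\tfrac d{dt}(Y-\theta^2)_+&\le-N(Y-\theta^2)_+,\\
\tfrac d{dt}|Y-\bar Y|&\le-(\gamma+N)|Y-\bar Y|+|\bar Y-b^2|N
\le-\gamma|Y-\bar Y|+\theta W.
\end{align*}
With $\varepsilon=(m-\theta)/2\theta$, the function
$H=W+(Y-\theta^2)_++\varepsilon|Y-\bar Y|$ thus satisfies
$$\dot H\le-\tfrac12(m-\theta)W-\varepsilon\gamma|Y-\bar Y|.$$
As $(Y-\theta^2)_+\le|Y-\bar Y|$, we have $\dot H\le-\delta H$ for some
$\delta>0$, and $H$ lies between two positive multiples of $|M-\bar M|$. Hence
\begin{equation}\label{exp}
|M(t)-\bar M|\le Ce^{-\delta t}|M(0)-\bar M|,\qquad t\ge0,
\end{equation}
with constants that depend only on the parameters.

\subsection{At and Above the Threshold}

Let $\bar Y\ge m^2$ and $k=m^2-b^2$. The point $M_*$ now has the coordinates
$N_*=\gamma(\bar Y-m^2)/k\ge0$, $Y_*=m^2$, $R_*=mN_*$, and it equals $\bar M$
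at the threshold. We use a Lyapunov function of Volterra type, following
\cite{PPWZ06}; see also \cite{Kor04}. Put $h(p,q)=p-q-q\log(p/q)$ for $p,q>0$
and $h(p,0)=p$ for $p\ge0$, and let
$$H=\frac{m^2}k\,h(Y,m^2)+m\,h(N,N_*)+h(R,R_*).$$
This function is nonnegative, vanishes only at $M_*$, and has compact sublevel
sets. By Section~2.1, the solutions considered in Theorem~\ref{thm-ode} lie in
its domain for $t>0$. Writing
$$\dot Y=-\Big(\gamma+\frac{b^2N}{m^2}\Big)(Y-m^2)
+k\Big(N_*-\frac{NY}{m^2}\Big),$$
we find
\begin{align*}
\frac{m^2}k\frac d{dt}h(Y,m^2)
&=-\frac{\gamma m^2+b^2N}{kY}(Y-m^2)^2\\
&\qquad-N(Y-m^2)+m^2N_*\Big(1-\frac{m^2}Y\Big),\\
\frac d{dt}\big[m\,h(N,N_*)+h(R,R_*)\big]
&=N(Y-m^2)+m^2N_*\Big(2-\frac R{mN}-\frac{YN}{mR}\Big),
\end{align*}
where the terms with the factor $N_*$ are absent if $N_*=0$. The numbers
$m^2/Y$, $R/mN$ and $YN/mR$ have product $1$, so their sum is at least $3$.
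Therefore
$$\dot H\le-\frac{\gamma m^2}{kY}(Y-m^2)^2\le0,$$
and $M_*$ is stable. The limit set of a solution is invariant and $H$ is
constant on it, so $Y\equiv m^2$ there. The equation for $Y$ then gives
$N\equiv N_*$, and the equation for $N$ gives $R\equiv R_*$. Thus
$M(t)\to M_*$, and Theorem~\ref{thm-ode} is proved.

\section{Reduction to a Transport Equation}

\subsection{The Notion of Solution}

Write $\omega=\tau V$ and $\langle u,\varphi\rangle=\int_{x_0}^\infty
u\varphi\,dx$. A \emph{test function} is a continuous, piecewise $C^2$ function
on $[x_0,\infty)$ which is affine for large $x$. For such $\varphi$ put
$$\cA(t)\varphi(x)=\omega(t)\varphi'(x)-(\mu+\beta x)\varphi(x)
+2\beta\int_{x_0}^x\varphi(y)dy.$$
The quadratic terms cancel for large $x$, so $|\cA(t)\varphi(x)|\le Cx$.

\begin{definition}
A solution of \eqref{pde} is a pair $(V,u)\in C(\R_+;Z_+)$ with initial value
$(V_0,u_0)$, such that $V$ satisfies the first equation of \eqref{pde} and
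\begin{equation}\label{weak}
\langle u(t),\varphi\rangle=\langle u_0,\varphi\rangle
+\int_0^t\langle u(r),\cA(r)\varphi\rangle dr,\qquad t\ge0,
\end{equation}
for all test functions $\varphi$.
\end{definition}

For $\varphi$ of bounded support, \eqref{weak} is the usual weak form of the
equation for $u$ with its boundary condition. The case $\varphi=1$ follows from
this by truncation, and the case $\varphi=x$ is the monomer balance
$\frac d{dt}(V+\|u\|)=\lambda-\gamma V-\mu\|u\|$. So we are dealing with
monomer-preserving weak solutions, as in \cite{LW07}. They coincide with the
mild solutions of \cite{EPW06}; see Remark~\ref{mild}.

\subsection{Piecewise Linear Test Functions}

Let $(V,u)\in C(\R_+;Z_+)$. For $c\ge x_0$ put $\varphi_c(x)=(x-c)_+$ and
\begin{equation}\label{defv}
v(t,c)=\langle u(t),\varphi_c\rangle=\int_c^\infty(x-c)u(t,x)dx.
\end{equation}
Then $v$ and $\partial_cv=-\int_c^\infty u\,dx$ are jointly continuous, and
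$$\partial_c^2v=u,\qquad v(t,x_0)=Q(t),\qquad-\partial_cv(t,x_0)=U(t).$$
A direct computation gives
$$\cA1=\beta\varphi_{x_0}-m,\qquad
\cA\varphi_c=\omega{\bf 1}_{(c,\infty)}-(\mu+\beta c)\varphi_c.$$
Hence \eqref{weak} for $\varphi=1$ is the equation for $U$ in \eqref{ode}, and
\eqref{weak} for all $\varphi_c$ says that $v$ is a $C^1$ solution of
\begin{equation}\label{transport}
\partial_tv+\omega(t)\partial_xv+(\mu+\beta x)v=0,\qquad t\ge0,\ x\ge x_0.
\end{equation}
At $x=x_0$ this is the equation for $Q$.

These cases imply \eqref{weak} in general. Indeed, every test function has the
form $\varphi=\varphi(x_0)+\int\varphi_c\,\nu(dc)$, where
$\nu=\varphi'(x_0)\delta_{x_0}+\varphi''$ is a finite signed measure of compact
support. Fubini's theorem applies because
$|\varphi_c|+|\cA(r)\varphi_c|\le Cx$ for bounded $c$ and $r$.

\subsection{Summary}

We have arrived at the following characterization.

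\begin{theorem}\label{reduction}
A pair $(V,u)\in C(\R_+;Z_+)$ with initial value $(V_0,u_0)$ solves
\eqref{pde} if and only if its moments solve \eqref{ode} and the function $v$
in \eqref{defv} is a $C^1$ solution of \eqref{transport}.
\end{theorem}

\section{Well-posedness}

\subsection{A Formula for the Density}

Fix $(V_0,u_0)\in Z_+$ and let $v_0(c)=\langle u_0,\varphi_c\rangle$. Let
$(U,V,Q)$ be the solution of \eqref{ode} which starts at the moments of
$(V_0,u_0)$. Since $\omega=\tau V>0$ for $t>0$, the function
$\Omega(t)=\int_0^t\omega(r)dr$ is strictly increasing. The characteristic of
\eqref{transport} through $(t,x)$ is $r\mapsto\eta+\Omega(r)$, where
$\eta=x-\Omega(t)$. It enters the quadrant $\R_+\times[x_0,\infty)$ at the
time $s=s(t,x)\in[0,t]$ determined by
\begin{equation}\label{entry}
\Omega(s)=(x_0-\eta)_+.
\end{equation}
Put
$$a=\beta(t-s),\qquad
E=\exp\Big(-\int_s^t\big[\mu+\beta(\eta+\Omega(r))\big]dr\Big)\in(0,1].$$
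All these quantities are continuous in $(t,x)$.

By integration along characteristics, a $C^1$ solution of \eqref{transport}
with initial value $v_0$ and boundary value $Q$ must be given by the first row
of the following table.
\begin{equation}\label{formula}
\renewcommand{\arraystretch}{1.4}
\begin{array}{r|l|l}
 & \quad x>x_0+\Omega(t) & \quad x<x_0+\Omega(t)\\ \hline
v & E\,v_0(\eta) & E\,Q(s)\\
-\partial_xv & E\,[-v_0'(\eta)+a\,v_0(\eta)] & E\,[U(s)+a\,Q(s)]\\
u=\partial_x^2v & E\,[u_0(\eta)-2a\,v_0'(\eta)+a^2v_0(\eta)]
 & E\,[2a\,U(s)+a^2Q(s)]
\end{array}
\end{equation}
In view of Theorem~\ref{reduction}, this proves that \eqref{pde} has at most
one solution.

For existence we \emph{define} $v$ by the first row and verify the other two.
In the left column $s=0$ and $\partial_xE=-aE$, so they follow from the product
rule. In the right column $s>0$, $\partial_xs=-1/\omega(s)$ and
$\partial_xE=(-a+m\,\partial_xs)E$. So, for fixed $t$ and any $C^1$ function
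$f$ of $s$,
$$-\partial_x(Ef)=E\Big[af+\frac{f'+mf}{\omega(s)}\Big].$$
By \eqref{ode} we have $f'+mf=\omega U$ for $f=Q$, and $f'+mf=a\omega U$ for
$f=U+\beta(t-s)Q$. This gives the second and the third row.

On the curve $x=x_0+\Omega(t)$ the two columns agree in the first two rows,
because $v_0(x_0)=Q(0)$ and $-v_0'(x_0)=U(0)$. Hence $v$ and $\partial_xv$ are
continuous on the quadrant, and $\partial_xv(t,\cdot)$ is locally absolutely
continuous with derivative $u(t,\cdot)$. Along a characteristic, $s$ and $\eta$
are constant, so $v$ has the continuous derivative $-(\mu+\beta x)v$ in that
direction. Thus $v$ is a $C^1$ solution of \eqref{transport}.

Since $u_0$, $-v_0'$, $v_0$, $U$ and $Q$ are nonnegative, so is $u$. Both $v$
and $\partial_xv$ tend to $0$ as $x\to\infty$, so two integrations show that
$u$ and $v$ are related by \eqref{defv}. At $x=x_0$ we have $s=t$, $a=0$ and
$E=1$, and the first two rows say that $(V(t),u(t))$ has the moments
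$(U(t),V(t),Q(t))$. In particular $u(t)\in X_+$ and \eqref{norm} holds. Clearly
$u(0)=u_0$. We write $S(t)(V_0,u_0)=(V(t),u(t))$.

\subsection{Continuity}

Let $(V_{0,n},u_{0,n})\to(V_0,u_0)$ in $Z_+$ and $t_n\to t<\infty$. We mark the
corresponding quantities with the index $n$. By continuous dependence for
\eqref{ode}, $M_n\to M$ and $\Omega_n\to\Omega$ locally uniformly. In
particular $V_n(t_n)\to V(t)$, and $\|u_n(t_n)\|\to\|u(t)\|$ by \eqref{norm}.

As $\Omega$ is strictly increasing, \eqref{entry} gives
$s_n(t_n,x)\to s(t,x)$, and then $a_n\to a$ and $E_n\to E$ for each $x$. Also
$v_{0,n}\to v_0$ and $v_{0,n}'\to v_0'$ uniformly. So for
$x\ne x_0+\Omega(t)$ everything in the last row of \eqref{formula} converges,
except possibly $u_{0,n}(x-\Omega_n(t_n))$. With the initial densities extended
by zero, this function converges to $u_0(x-\Omega(t))$ in $L_1(\R)$, by
continuity of translations. Every subsequence therefore has a further
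subsequence along which $u_n(t_n)\to u(t)$ almost everywhere. Now
\eqref{scheffe} yields $u_n(t_n)\to u(t)$ in $X$.

Thus $S$ is jointly continuous. In particular $t\mapsto S(t)(V_0,u_0)$ belongs
to $C(\R_+;Z_+)$, and it is a solution by Theorem~\ref{reduction}. Uniqueness
gives $S(t+r)=S(t)S(r)$.

\subsection{Summary}

The first assertion of Theorem~\ref{main} now holds in an explicit form.

\begin{theorem}\label{wellposed}
For each $(V_0,u_0)\in Z_+$, problem \eqref{pde} has exactly one solution. Its
moments solve \eqref{ode}, and its density is given by the last row of
\eqref{formula}. The solution map $S:\R_+\times Z_+\to Z_+$ is a continuous
semiflow.
\end{theorem}

\begin{remark}\label{mild}
This comparison is not used below. In \cite{EPW06}, a strictly positive
$\omega=\tau V$ is taken from \eqref{ode}. A strong solution is then $C^1$ in
$X$ and continuous in $\{g: xg,g'\in X,\ g(x_0)=0\}$, and a mild solution is a
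locally uniform limit in $X$ of strong solutions with forcing terms tending to
$0$. Integration by parts and passage to the limit show that a mild solution
satisfies \eqref{weak}. It is therefore given by \eqref{formula}, since for
given $\omega$ the equations for $U$, $Q$ and $v$ are linear and determine
these functions uniquely.

Conversely, for fixed $\omega$ the map $u_0\mapsto u$ defined by these linear
equations is positive, and by \eqref{norm} it is bounded from $X$ to
$C([0,T];X)$. If $u_0\in C_c^\infty(x_0,\infty)$, the columns of
\eqref{formula} also agree on $x=x_0+\Omega(t)$ in the last row. Then, on
bounded time intervals, $u$ is Lipschitz, piecewise $C^1$, of bounded support
and zero at $x_0$, so it is a strong solution. By density, \eqref{formula}
gives a mild solution for every $u_0$.
\end{remark}

\section{Convergence}

\subsection{The Disease-Free Case}

By \eqref{norm},
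$$\|z(t)-\bar z\|=|V(t)-\lambda/\gamma|+Q(t)+x_0U(t),$$
and this lies between two positive multiples of $|M(t)-\bar M|$. So part (i)
of Theorem~\ref{main} is a restatement of Theorem~\ref{thm-ode} and
\eqref{exp}.

\subsection{The Disease Case}

Let $\lambda\beta\tau/\gamma>m^2$. Put $\omega_*=\tau V_*=m^2/\beta$,
$\rho=\beta(x-x_0)/m$, and $v_*(x)=Q_*e^{-(\rho+\rho^2/2)}$. Using
$\beta Q_*=mU_*$ we obtain
$$v_*(x_0)=Q_*,\qquad-v_*'(x_0)=U_*,\qquad
v_*''=\frac{2\beta}mU_*\Phi(\rho)=u_*,$$
and $\omega_*v_*'+(\mu+\beta x)v_*=0$. Thus $z_*=(V_*,u_*)$ has the moments
$M_*$, and it is an equilibrium by Theorem~\ref{reduction}.

Attractivity and stability both follow from one statement. \emph{If $z_n$ are
solutions with moments $M_n$, and $t_n\to\infty$, then}
\begin{equation}\label{key}
\sup_{r\ge t_n/2}|M_n(r)-M_*|\to0
\qquad\Longrightarrow\qquad z_n(t_n)\to z_*.
\end{equation}
To prove it, fix $x>x_0$ and let $s_n$ be the entry time of the characteristic
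through $(t_n,x)$. Since $\int_{t_n/2}^{t_n}\omega_n\,dr\to\infty$, we have
$s_n>t_n/2$ for large $n$. So the right column of \eqref{formula} applies, and
$M_n\to M_*$ uniformly on $[s_n,t_n]$. From
$\int_{s_n}^{t_n}\omega_n\,dr=x-x_0$ we get
$t_n-s_n\to(x-x_0)/\omega_*=\rho/m$. Hence $a_n\to\beta\rho/m$ and
$$-\log E_n=m(t_n-s_n)+\beta\int_{s_n}^{t_n}(t_n-r)\,\omega_n(r)dr
\to\rho+\rho^2/2.$$
It follows that
$$u_n(t_n,x)\to e^{-(\rho+\rho^2/2)}
\Big[\frac{2\beta\rho}mU_*+\frac{\beta^2\rho^2}{m^2}Q_*\Big]=u_*(x).$$
Moreover $V_n(t_n)\to V_*$, and $\|u_n(t_n)\|\to Q_*+x_0U_*=\|u_*\|$ by
\eqref{norm}. So \eqref{scheffe} gives \eqref{key}.

\emph{Attractivity.} Let $z$ be a solution with $u_0\ne0$. Then $U(0),Q(0)>0$,
so $M(t)\to M_*$ by Theorem~\ref{thm-ode}. Applying \eqref{key} with $z_n=z$
we get $z(t)\to z_*$. In particular, $z_*$ is the only equilibrium outside
$\R_+\times\{0\}$.

\emph{Stability.} We have to show that $z_n(0)\to z_*$ implies
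$z_n(t_n)\to z_*$ for any times $t_n\ge0$. Passing to subsequences, we may
assume that $t_n\to t\in[0,\infty]$. If $t<\infty$, then
$z_n(t_n)\to S(t)z_*=z_*$ by Theorem~\ref{wellposed}. If $t=\infty$, then
\eqref{key} applies, because $M_n(0)\to M_*$ and $M_*$ is stable. Part (ii)
follows, and with it Theorem~\ref{main}.

\end{document}
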